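\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\def\bP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}

\title[Invisible singularities over higher-dimensional bases]
{Invisible singularities over \\ higher-dimensional bases}
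\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every smooth projective variety of dimension at least four we construct a projective homotopy fiber bundle, with smooth total space and simply connected fibers, that is not homotopic to a differentiable fiber bundle. This answers a question of Corr\^ea, Koll\'ar, Schreieder and Wang. It also shows that the topological version of a question of Koll\'ar and Pardon, which holds over curves, fails in general. Over a complex torus, we prove that all obstructions disappear once the total space is multiplied by a torus of large dimension, and that this dimension has to grow with the base.
\end{abstract}

\maketitle

\section{Introduction}

How far does the homotopy theory of a proper morphism control its geometry? Fern\'andez de Bobadilla and Koll\'ar \cite{FdBK} conjectured that a homotopy fiber bundle with smooth total space has no critical points. In the same spirit, Koll\'ar and Pardon \cite[Question 27]{KP} asked about smooth projective varieties whose universal cover has the homotopy type of a finite CW complex, and whether their Albanese morphisms are differentiable fiber bundles. See \cite{LMW} for positive results on the level of homology.

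Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CKSW} recently gave counterexamples to both statements. They also showed that a weaker conclusion survives when the base is a curve. In that case, a homotopy fiber bundle with simply connected fibers and smooth total space of dimension at least $4$ is \emph{homotopic} to a $C^\infty$-fiber bundle \cite[Proposition 14]{CKSW}. This led to a positive answer, over curves, to a topological version of the Koll\'ar--Pardon question \cite[Theorem 4]{CKSW2}. Whether the same holds over bases of higher dimension is asked in \cite[Question 16]{CKSW}.

We show that it does not. Singularities that homotopy theory cannot see may still be detected by characteristic classes.

\begin{theorem}\label{thm:main}
Let $B$ be a smooth complex projective variety of dimension $r\geq 4$. There are a smooth projective variety $Y$ and a flat morphism $g\colon Y\to B$ with the following properties.
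\begin{enumerate}[(i)]
\item $g$ is a homotopy fiber bundle, and its fibers are simply connected rational fourfolds.\label{item:main:1}
\item $g$ is not homotopic to a $C^\infty$-submersion, for any differentiable structure on the topological manifold $Y$.\label{item:main:2}
\item The same holds for $g\circ\pr_1\colon Y\times A'\to B$, whenever $A'$ is an abelian variety with $2\dim A'\leq r-4$.\label{item:main:3}
\end{enumerate}
\end{theorem}

Some bound on $\dim A'$ in item \ref{item:main:3} is necessary. Indeed, over a torus the smoothing theorem of \cite{CKSW} holds in all dimensions in the following stable form.

\begin{theorem}\label{thm:stable}
Let $X$ be a compact connected complex manifold, $A$ a complex torus of dimension $r$, and $g\colon X\to A$ a surjective holomorphic $\Z$-homology fiber bundle with simply connected fibers. If $A'$ is a complex torus with $\dim A'\geq (r+1)(r+2)$, then
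$$
g\circ\pr_1\colon X\times A'\longrightarrow A
$$
is homotopic to a $C^\infty$-fiber bundle.
\end{theorem}

Taking for $B$ an abelian variety, we find that the Koll\'ar--Pardon question has a negative answer even if one may change the map, change the differentiable structure and pass to finite covers.

\begin{corollary}\label{cor:KP}
For every abelian variety $A$ of dimension $r\geq 4$ there is a smooth projective variety $X$ of dimension $r+4$, with Albanese variety $A$ and $\pi_1(X)\cong\pi_1(A)$, such that
\begin{enumerate}[(i)]
\item the universal cover of $X$ is homotopy equivalent to a finite CW complex, and every primitive class in $H^1(X,\Z)$ comes from a $C^\infty$-fiber bundle $X\to S^1$;\label{item:KP:1}
\item no differentiable manifold homeomorphic to a finite cover of $X$ admits a submersion to a real torus of dimension $2r=b_1(X)$;\label{item:KP:2}
\item if $r\geq 6$, such a manifold carries at most $r+5$ pointwise linearly independent real one-forms, closed or not.\label{item:KP:3}
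\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:intro}
The morphisms in Theorem \ref{thm:main} come from the construction of \cite[Example 19]{CKSW}, carried out over $B$ in place of $\bP^1$. Their critical values form a smooth ample divisor $D\subset B$. Over each curve transverse to $D$, the restricted morphism is homotopic to a submersion. What we prove is that these smoothings cannot be chosen coherently along $D$.

The obstruction is explicit. Let $T_g=TY-g^*TB$. If $g$ were homotopic to a submersion, then $T_g$ would be stably equivalent to a real vector bundle of rank $8$. The Euler class $e$ of this bundle is determined by the homotopy class of $g$, and we find
$$
g_!\bigl(p_4(T_g)-e^2\bigr)=4[D]^4,
\qquad
g_!\,p_k(T_g)=4(-1)^k[D]^{2k-4}\quad\text{for }k\geq 5.
$$
For a bundle of rank $8$ all these classes would vanish.

The topological tools have a long history. Pontryagin classes above the fiber dimension, and the relation $p_d=e^2$, were used to tell block bundles from fiber bundles by Ebert and Randal-Williams \cite{ERW,RW1}. For traces and fiberwise Euler classes see \cite{RW2,HLLR}. The principle behind Theorem \ref{thm:stable}, that a factor of Euler characteristic zero kills pseudo-isotopies, is due to Hatcher and to Burghelea, Lashof and Rothenberg \cite{Hatcher,BLR,BL}.

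Our answer to \cite[Question 16]{CKSW} is not complete: bases of dimension $2$ and $3$ remain open, and we do not exclude topological fiber bundles. See Question \ref{question:open}.
\end{remark}

\subsection*{Outline of the paper}
Varieties are complex and connected. Cohomology has rational coefficients unless stated otherwise. The terms $\Z$-homology fiber bundle and homotopy fiber bundle are used as in \cite[Definition 4]{CKSW}.

In Section \ref{sec:euler} we determine the Euler class that a smoothing must have, and derive an obstruction to smoothing for certain blow-ups. In Section \ref{sec:main} we evaluate this obstruction and prove Theorem \ref{thm:main}. Section \ref{sec:stable} is independent of these two and contains the proof of Theorem \ref{thm:stable}. Corollary \ref{cor:KP} is proved in Section \ref{sec:KP}.

\section{Characteristic classes of smoothings}\label{sec:euler}

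\subsection{The Euler class as a trace}
Let $g\colon Y\to B$ be a continuous map between closed, connected, oriented differentiable manifolds. We write $g_!$ for the Gysin map and $T_g\coloneqq TY-g^*TB$ for the virtual relative tangent bundle. Both depend only on the homotopy class of $g$.

\begin{defn}
We call $g$ \emph{split} if there are homogeneous classes $a_1,\dots,a_N\in H^*(Y)$ for which the induced morphism
\begin{equation}\label{eq:split}
\bigoplus_i\Q_B[-\deg a_i]\longrightarrow Rg_*\Q_Y
\end{equation}
is an isomorphism. By proper base change, this means that the $a_i$ restrict to a basis of the cohomology of every fiber.

In that case $H^*(Y)$ is a free graded $H^*(B)$-module with basis $a_1,\dots,a_N$. For a class $x\in H^*(Y)$ of even degree, we denote by $\tr_g(x)\in H^*(B)$ the supertrace of multiplication by $x$ on this module.
\end{defn}

The next lemma is the Lefschetz trace formula for families; cf.~\cite{RW2}. We need it for a map that is only homotopic to a fiber bundle.

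\begin{lemma}\label{lem:trace}
Assume that $g$ is split and that $\dim Y-\dim B$ is even. Let $f\colon Y\to B$ be a submersion homotopic to $g$, and let $e$ be the Euler class of $\ker df$. Then
$$
g_!(e\cdot x)=\tr_g(x)\qquad\text{for all }x\in H^{\mathrm{even}}(Y).
$$
\end{lemma}

\begin{proof}
We first show that $f$ is split by the same classes $a_i$. Let $\widetilde B\to B$ be the universal cover. Its pullbacks by $f$ and by $g$ are isomorphic coverings $\widetilde Y\to Y$, and the lifts $\tilde f,\tilde g\colon\widetilde Y\to\widetilde B$ are homotopic. They therefore define the same map
$$
\bigoplus_iH^{*-\deg a_i}(\widetilde B)\longrightarrow H^*(\widetilde Y),
$$
which is an isomorphism because $g$ is split. Let $K$ be the cone of the morphism \eqref{eq:split} for $\tilde f$. We have just seen that $R\Gamma(\widetilde B,K)=0$. Since $f$ is a fiber bundle and $\widetilde B$ is simply connected, $K$ is a bounded complex with constant cohomology sheaves. If $K\neq0$, the global sections of its lowest nonzero cohomology sheaf give a nonzero hypercohomology group. Hence $K=0$, and $f$ is split.

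Now form $Y\times_BY$ using $f$. By the Leray--Hirsch theorem its cohomology is $H^*(Y)\otimes_{H^*(B)}H^*(Y)$. A class $\kappa$ of even degree in this ring defines an endomorphism $y\mapsto\pr_{1!}(\kappa\cdot\pr_2^*y)$ of the $H^*(B)$-module $H^*(Y)$. Its supertrace is $f_!\Delta^*\kappa$, where $\Delta$ is the diagonal. Indeed, for $\kappa=u\otimes v$ the endomorphism is $y\mapsto u\cdot f_!(vy)$, with supertrace $(-1)^{\deg u\deg v}f_!(vu)=f_!(uv)$.

Take $\kappa=\Delta_!x$. The endomorphism is then multiplication by $x$, and $\Delta^*\kappa=e\cdot x$, because the normal bundle of $\Delta$ is $\ker df$. Since $f_!=g_!$ and $\tr_f=\tr_g$, the lemma follows.
\end{proof}

\subsection{An obstruction for blow-ups}\label{subsec:blowup}
Let $\pi\colon P\to B$ be a smooth morphism of relative dimension $d$ between smooth projective varieties. Let $i\colon V\hookrightarrow P$ be a smooth subvariety of codimension $2$, with normal bundle $N$. Put
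$$
\beta\colon Y\coloneqq\Bl_VP\longrightarrow P,\qquad g\coloneqq\pi\circ\beta,\qquad h\coloneqq\pi\circ i .
$$
We do not assume that $h$ is smooth. Let $j\colon E\hookrightarrow Y$ be the exceptional divisor, $q\colon E\to V$ its projection, and $\varepsilon\coloneqq[E]\in H^2(Y)$. We compare total Pontryagin classes by setting
\begin{equation}\label{eq:Theta}
\Theta\coloneqq p(T_g)-\beta^*p(T_\pi)=\sum_k\Theta_k,\qquad\Theta_k\in H^{4k}(Y).
\end{equation}

\begin{proposition}\label{prop:obstruction}
Assume that $\pi$ and $h$ are split, and that $\tr_h(b)=0$ for every $b\in H^{\mathrm{even}}(V)$. If $g$ is homotopic to a submersion for some differentiable structure on $Y$, then $\Theta_d=0$.
\end{proposition}

\begin{proof}
The maps $\beta^*$ and $j_!q^*$ give an isomorphism $R\beta_*\Q_Y\cong\Q_P\oplus i_*\Q_V[-2]$. So $g$ is split, and
$$
H^*(Y)=\beta^*H^*(P)\oplus j_!q^*H^*(V)
$$
as modules over $H^*(B)$. We claim that
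\begin{equation}\label{eq:trace-blowup}
\tr_g(x)=\tr_\pi(\beta_!x)\qquad\text{for all }x\in H^{\mathrm{even}}(Y).
\end{equation}
If $x=\beta^*a$, then multiplication by $x$ preserves both summands. Its supertrace is $\tr_\pi(a)+\tr_h(i^*a)=\tr_\pi(a)$, as required.

If $x=j_!q^*b$, then $\beta_!x=0$, and multiplication by $x$ sends the first summand to the second. On the second summand, the key formula for blow-ups (cf.~\cite[Proposition 6.7(a)]{Fulton}) gives
$$
x\cdot j_!q^*c=j_!\bigl(j^*\varepsilon\cdot q^*(bc)\bigr)=j_!q^*\bigl(c_1(N)\,bc\bigr)-\beta^*i_!(bc).
$$
Thus $\tr_g(x)=\tr_h(c_1(N)\,b)=0$. This proves \eqref{eq:trace-blowup}.

Now let $f$ be a submersion homotopic to $g$, for some differentiable structure, and let $e$ be the Euler class of $\ker df$. We apply Lemma \ref{lem:trace} to $f$ and to $\pi$. Together with \eqref{eq:trace-blowup}, this yields
$$
g_!(e\cdot x)=\tr_\pi(\beta_!x)=\pi_!\bigl(e(T_\pi)\cdot\beta_!x\bigr)=g_!\bigl(\beta^*e(T_\pi)\cdot x\bigr)
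$$
for all even $x$. Integrating over $B$ and using Poincar\'e duality on $Y$, we get $e=\beta^*e(T_\pi)$.

Rational Pontryagin classes do not depend on the differentiable structure \cite{Novikov}, so $p(\ker df)=p(T_g)$. Both $\ker df$ and $T_\pi$ are oriented real bundles of rank $2d$, and for such a bundle $p_d$ is the square of the Euler class. Hence
$$
p_d(T_g)=e^2=\beta^*e(T_\pi)^2=\beta^*p_d(T_\pi). \qedhere
$$
\end{proof}

When $V$ is a complete intersection, the class $\beta_!\Theta$ has a simple form. The starting point of the computation is the same as in \cite{Aluffi}.

\begin{lemma}\label{lem:blowup-formula}
Assume that $V$ is the scheme-theoretic intersection of two divisors $H_1,H_2\subset P$, with classes $\eta_1,\eta_2$. Then
$$
\beta_!\Theta=-\,i_!\Bigl(p(T_h)\cdot\bigl(3+\eta_1^2-\eta_1\eta_2+\eta_2^2\bigr)\Bigr).
$$
\end{lemma}

\begin{proof}
We omit pullbacks from the notation. Put $\cN\coloneqq\cO_P(H_1)\oplus\cO_P(H_2)$. Inside the bundle of lines $\bP(\cN)$, the blow-up $Y$ is the transverse zero locus of a section of $\cN/\cO(-1)$, and $\cO(-1)|_Y=\cO_Y(E)$. The Euler sequence gives
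$$
T_g=T_\pi+\cN(-E)-\cO_Y-\cN+\cO_Y(E)
$$
in $K$-theory. A complex line bundle with first Chern class $x$ has total Pontryagin class $1+x^2$. Therefore
$$
p(T_g)=p(T_\pi)\cdot\frac{F(\varepsilon)}{F(0)},\qquad F(t)\coloneqq(1+t^2)\bigl(1+(\eta_1-t)^2\bigr)\bigl(1+(\eta_2-t)^2\bigr).
$$
Write $F(t)-F(0)=t\,w(t)$ for a polynomial $w$. The class $p(T_\pi)/F(0)$ restricts to $p(T_h)$ on $V$. Since $\varepsilon=j_!1$, we obtain $\Theta=j_!\bigl(p(T_h)\,w(\varepsilon)\bigr)$.

On $E$ we have $(\varepsilon-\eta_1)(\varepsilon-\eta_2)=0$, $q_!1=0$ and $q_!\varepsilon=-1$. It follows that
$$
q_!\,w(\varepsilon)=\frac{w(\eta_1)-w(\eta_2)}{\eta_2-\eta_1},
$$
where the division takes place in the polynomial ring $\Q[\eta_1,\eta_2]$. Substituting
$$
w(\eta_1)=(1+\eta_1^2)(\eta_1-2\eta_2),\qquad w(\eta_2)=(1+\eta_2^2)(\eta_2-2\eta_1)
$$
gives $q_!\,w(\varepsilon)=-(3+\eta_1^2-\eta_1\eta_2+\eta_2^2)$. As $\beta_!j_!=i_!q_!$, this is the claim.
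\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The construction}\label{subsec:construction}
We follow \cite[Example 19]{CKSW}. Let $B$ be a smooth projective variety, $L$ an ample line bundle on $B$, and $s\in H^0(B,L^6)$ a section whose zero divisor $D$ is smooth. Put $\ell\coloneqq c_1(L)$, so that $[D]=6\ell$.

Let $\mathbf P\to B$ be the bundle of lines in $L^2\oplus L^3\oplus\cO_B$. Its homogeneous coordinates $x,y,z$ are sections of $\cO(1)\otimes L^2$, $\cO(1)\otimes L^3$ and $\cO(1)$. Consider the family of cubic curves
$$
\rho\colon S\coloneqq\{zy^2+x^3+sz^3=0\}\longrightarrow B,\qquad S\subset\mathbf P .
$$
The fibers are smooth outside $D$ and cuspidal over $D$. Since $D$ is smooth, so is $S$. Fix a primitive sixth root of unity $\zeta$, and let $\gamma$ act on $\mathbf P$ and on $S$ by $[x:y:z]\mapsto[\zeta^2x:\zeta^3y:z]$.

Let $T$ be the del Pezzo surface of degree $6$. By \cite[Example 19]{CKSW}, it has an automorphism $\tau$ of order $6$ and a smooth invariant anticanonical curve $C$, which lies in the open set $T^\circ$ where $\langle\tau\rangle$ acts freely. Thus $C$ is an elliptic curve with $C^2=6$, and $\tau$ acts on it by a translation.

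The quotient $(\mathbf P\times T)/\langle(\gamma,\tau)\rangle$ is the fiber bundle associated with the $\C^*$-torsor of $L$ and with the $\C^*$-variety $(\bP^2\times T)/\langle(\gamma,\tau)\rangle$. Let $R$ be a $\C^*$-equivariant projective resolution of the latter that is an isomorphism over its smooth locus. It is a smooth rational fourfold by \cite[Example 19]{CKSW}. Let
$$
\pi\colon P\longrightarrow B
$$
be the associated bundle with fiber $R$. Then $P$ is smooth and projective, and it contains $(\mathbf P\times T^\circ)/\langle(\gamma,\tau)\rangle$ as an open subset. We set
\begin{equation}\label{eq:def-Y}
V\coloneqq(S\times C)/\langle(\gamma,\tau)\rangle\subset P,\qquad g\colon Y\coloneqq\Bl_VP\longrightarrow B,
\end{equation}
and use the notation of Section \ref{subsec:blowup}, with $d=4$.

Let $H_1\subset P$ be the closure of $(S\times T^\circ)/\langle(\gamma,\tau)\rangle$, and let $H_2\coloneqq(\mathbf P\times C)/\langle(\gamma,\tau)\rangle$. The divisor $H_2$ is compact and lies in the open subset above. Hence $V=H_1\cap H_2$ as schemes.

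\begin{lemma}\label{lem:homotopy-bundle}
The morphism $g$ is a flat homotopy fiber bundle whose fibers are simply connected rational fourfolds.
\end{lemma}

\begin{proof}
Outside $D$ the morphism $h\colon V\to B$ is smooth. Near a point of $D$ we may trivialize $L$ and use $s$ as a coordinate. Then $h$ is the product of a polydisc with the family in \cite[Example 9]{CKSW}, which is a $\Z$-homology fiber bundle. So $h$ is a $\Z$-homology fiber bundle, and by \cite[Proposition 17]{CKSW} so is $g$.

Every fiber $V_b$ is a surface, so every fiber $Y_b$ is an irreducible fourfold birational to $R$. In particular $g$ is flat. Each $b\in B$ has a contractible neighborhood $U$ such that $g^{-1}(U)$ deformation retracts to $Y_b$. Since $g^{-1}(U)$ is a blow-up of $R\times U$ along a submanifold, it is simply connected, and hence so is $Y_b$. By \cite[Lemma 5]{CKSW}, $g$ is a homotopy fiber bundle.
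\end{proof}

\begin{lemma}\label{lem:hypotheses}
Let $A'$ be an abelian variety, possibly a point. The morphisms $P\times A'\to B$ and $V\times A'\to B$ are split, and the latter has identically vanishing trace.
\end{lemma}

\begin{proof}
The morphism $\pi$ is smooth and projective with trivial monodromy. It is split by Deligne's degeneration theorem \cite{Deligne}, and then so is $P\times A'\to B$.

Let $\xi\coloneqq c_1(\cO(1))\in H^2(S)$. A fiber $S_b$ is either a cuspidal cubic, which is homeomorphic to a sphere, or an elliptic curve on which $\gamma$ has no invariants in $H^1$. In both cases $1,\xi$ is a basis of $H^*(S_b)^\gamma$. Hence $M\coloneqq H^*(S)^\gamma$ is a free $H^*(B)$-module with basis $1,\xi$. Translations act trivially on $H^*(C)$, so
$$
H^*(V\times A')=M\otimes H^*(C\times A'),
$$
and the analogous formula holds for each fiber. This shows that $V\times A'\to B$ is split.

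Filter $H^*(V\times A')$ by the ideals $M\otimes H^{\geq a}(C\times A')$. An even class $b$ acts on each graded piece through its component $b_0\in M\otimes H^0(C\times A')$. Its supertrace is therefore $\chi(C\times A')$ times the supertrace of $b_0$ on $M$. This is zero, since $\chi(C)=0$.
\end{proof}

\subsection{Evaluation of the obstruction}

\begin{proposition}\label{prop:computation}
For the morphism \eqref{eq:def-Y}, the class \eqref{eq:Theta} satisfies
$$
g_!\Theta=9-135\,\ell^2+\frac{4[D]^4}{1+[D]^2}.
$$
In particular, $g_!\Theta_k=4(-1)^k[D]^{2k-4}$ for all $k\geq4$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:blowup-formula},
$$
g_!\Theta=-\,h_!\Bigl(p(T_h)\cdot\bigl(3+\eta_1^2-\eta_1\eta_2+\eta_2^2\bigr)\Bigr).
$$
We compute on the \'etale cover $S\times C\to V$ of degree $6$. There $T_h$ becomes $T_\rho$ plus a trivial bundle, $\eta_1$ becomes $3\xi+6\ell$, and $\eta_2$ becomes the pullback of a class of degree $C^2=6$ on $C$. Only the term $\eta_1\eta_2$ survives integration over $C$. The factor $6$ from this integration cancels against the degree of the cover, and we get
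\begin{equation}\label{eq:reduce-to-S}
g_!\Theta=\rho_!\bigl(p(T_\rho)\cdot(3\xi+6\ell)\bigr).
\end{equation}

The Euler sequence of $\mathbf P$ and the normal bundle sequence of $S$ show that $p(T_\rho)=\Phi(\xi)$, where
$$
\Phi(t)\coloneqq\frac{(1+t^2)\bigl(1+(t+2\ell)^2\bigr)\bigl(1+(t+3\ell)^2\bigr)}{1+(3t+6\ell)^2}.
$$
The sections $y$ and $z$ have no common zero on $S$, so $\xi(\xi+3\ell)=0$. Moreover $\rho_!1=0$ and $\rho_!\xi=3$. Hence, for every power series $\varphi\in\Q[[t,\ell]]$,
$$
\rho_!\,\varphi(\xi)=\frac{\varphi(0)-\varphi(-3\ell)}{\ell},
$$
with the division performed in $\Q[[\ell]]$. We have $\Phi(-3\ell)=1+\ell^2$ and
$$
\Phi(0)=\frac{(1+4\ell^2)(1+9\ell^2)}{1+36\ell^2}=1-23\,\ell^2+\frac{864\,\ell^4}{1+36\ell^2}.
$$
So \eqref{eq:reduce-to-S} becomes
$$
g_!\Theta=6\,\Phi(0)+3\,\Phi(-3\ell)=9-135\,\ell^2+\frac{5184\,\ell^4}{1+36\ell^2}.
$$
Since $[D]=6\ell$ and $5184=4\cdot6^4$, this is the first assertion. The second follows because $g_!\Theta_k$ is the component of degree $4k-8$.
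\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $L$ and $s$ as in Section \ref{subsec:construction}; this is possible by Bertini's theorem. Let $g\colon Y\to B$ be the morphism \eqref{eq:def-Y}. Item \ref{item:main:1} is Lemma \ref{lem:homotopy-bundle}.

Item \ref{item:main:2} is the case $A'=0$ of item \ref{item:main:3}. So let $A'$ be an abelian variety of dimension $a$ with $2a\leq r-4$. Then $Y\times A'$ is the blow-up of $P\times A'$ along $V\times A'$, and it has relative dimension $4+a$ over $B$. Since $TA'$ is trivial, its class \eqref{eq:Theta} is $\pr_1^*\Theta$.

Suppose that $g\circ\pr_1$ is homotopic to a submersion for some differentiable structure. By Lemma \ref{lem:hypotheses} and Proposition \ref{prop:obstruction} we get $\pr_1^*\Theta_{4+a}=0$, and hence $\Theta_{4+a}=0$. Proposition \ref{prop:computation} then gives $[D]^{2a+4}=0$. This is impossible, as $D$ is ample and $2a+4\leq r$.
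\end{proof}

\section{Smoothing after multiplication by a torus}\label{sec:stable}

In this section we prove Theorem \ref{thm:stable}. Dimensions are now real dimensions. We write $I=[0,1]$ and $\T^k=(S^1)^k$, and we use the same letter for a map and for its composition with the projection from a product with $\T^k$.

\subsection{Functions without critical points}
Let $N$ be a compact connected manifold, possibly with corners. We denote by $\cE(N)$ the space of smooth functions $N\times I\to I$ that have no critical points and coincide with the projection near the boundary. We need the following consequence of three classical theorems.

\begin{theorem}[Cerf, Hatcher, Igusa]\label{thm:CHI}
Let $n\geq0$ and $\dim N\geq3n+9$. Then every map $S^n\to\cE(N)$ becomes homotopic in $\cE(N\times S^1)$ to the constant map whose value is the projection.
\end{theorem}

\begin{proof}
Let $\mathcal C(N)$ be the group of pseudo-isotopies of $N$ relative to $\partial N$. Composition with the projection to $I$ is a weak equivalence $\mathcal C(N)\to\cE(N)$ \cite{Cerf}, and it is compatible with multiplication by $S^1$. The map $\mathcal C(N)\to\mathcal C(N\times S^1)$, $\phi\mapsto\phi\times\id$, is a group homomorphism. It thus suffices to show that it vanishes on $\pi_n$.

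For a closed connected manifold $K$, the product formula says the following. On the homotopy groups of stable pseudo-isotopy spaces, $\phi\mapsto\phi\times\id_K$ equals $\chi(K)$ times the map induced by an inclusion $N\hookrightarrow N\times K$; see \cite[Appendix I]{Hatcher} and \cite{BL}. For $K=S^1$ it is therefore zero.

Finally, by Igusa's theorem \cite{Igusa}, the stabilization $\mathcal C(M)\to\mathcal C(M\times I)$ is $k$-connected if $\dim M\geq\max(2k+7,3k+4)$. Taking $k=n+1$, we see that $\pi_n\mathcal C(N\times S^1)$ injects into the stable group.
\end{proof}

\subsection{Smoothing over a cube}

\begin{proposition}\label{prop:cube}
Let $W$ be a compact connected manifold with corners, and let $f\colon W\to I^j$, $j\geq1$, be a smooth map with $\partial W=f^{-1}(\partial I^j)$. Assume that
\begin{enumerate}[(i)]
\item over a neighborhood of $\partial I^j$, the map $f$ is a smooth fiber bundle with closed fibers of dimension at least $3j+3$;
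\item the inclusion of the fiber over each vertex of $I^j$ into $W$ is a homotopy equivalence;
\item $\pi_1(W)$ is free abelian.
\end{enumerate}
Then there is a submersion $f'\colon W\times\T^{j-1}\to I^j$ that coincides with $f$ near the boundary.
\end{proposition}

\begin{proof}
Write $f=(f_1,\dots,f_j)$. For $i=1,\dots,j$ in turn, we change $f_i$ away from the boundary so that $(f_1,\dots,f_i)$ becomes a submersion. For each $i\geq2$ we allow ourselves to replace $W$ by $W\times S^1$.

\medskip
\textbf{Step 1.} We can make $f_1$ a submersion.

\smallskip
The function $f_1$ exhibits $W$ as a cobordism from $W_0=f_1^{-1}(0)$ to $W_1=f_1^{-1}(1)$. By (i), it is a product cobordism near the remaining part $f^{-1}(I\times\partial I^{j-1})$ of the boundary, with height function $f_1$. Each $W_t$ is a fiber bundle over $I^{j-1}$, so by (ii) the inclusions $W_t\hookrightarrow W$ are homotopy equivalences. The Whitehead group of a free abelian group is zero \cite{BHS}, and $\dim W\geq7$. The relative $s$-cobordism theorem \cite[Essay I, \S1]{KS} now extends the product structure over $W$. This gives a function $W\to I$ without critical points that equals $f_1$ near $\partial W$, and we take it as our new $f_1$.

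\medskip
\textbf{Step 2.} Let $2\leq i\leq j$, and assume that $f_{<i}\coloneqq(f_1,\dots,f_{i-1})$ is a submersion. After replacing $W$ by $W\times S^1$, we can make $(f_1,\dots,f_i)$ a submersion.

\smallskip
The fiber of $f_{<i}$ over $0\in I^{i-1}$ lies in $\partial W$. By (i), the map $(f_i,\dots,f_j)$ makes it a fiber bundle over a cube. We may thus identify it with $N\times I$, where $N=M\times I^{j-i}$ for a closed manifold $M$, in such a way that $f_i$ is the last coordinate.

Lift the coordinate vector fields of $I^{i-1}$ to $W$. Near $f^{-1}(I^{i-1}\times\partial I^{j-i+1})$ the map $f$ is a submersion, so we can choose lifts that preserve $f_i,\dots,f_j$ there. Their flows give a diffeomorphism $W\cong I^{i-1}\times(N\times I)$ under which $f_{<i}$ is the first projection.

Now $f_i$ is a family of functions $\psi_u\colon N\times I\to I$, for $u\in I^{i-1}$, each equal to the projection near $\partial(N\times I)$. For $u$ near $\partial I^{i-1}$ the function $\psi_u$ has no critical points, again by (i). We obtain a map
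$$
S^{i-2}\cong\partial I^{i-1}\longrightarrow\cE(N).
$$
Since $\dim N\geq3j+3\geq3(i-2)+9$, Theorem \ref{thm:CHI} applies. It provides a smooth family $\psi'_u\in\cE(N\times S^1)$, for $u\in I^{i-1}$, with $\psi'_u=\psi_u$ for $u$ near $\partial I^{i-1}$. We take this family as our new $f_i$ on $W\times S^1$. It agrees with the old one near the boundary, and it has no critical points along the fibers of $f_{<i}$. Hence $(f_1,\dots,f_i)$ is a submersion.

\medskip
Step 2 is used $j-1$ times, which proves the proposition.
\end{proof}

Observe that $f'$ sends interior points to interior points, because a submersion is open.

\subsection{Proof of Theorem \ref{thm:stable}}
We start with a fact that is also used in Section \ref{sec:KP}.

\begin{lemma}\label{lem:preimages}
Let $g\colon X\to A$ be as in Theorem \ref{thm:stable}, and let $\tilde g\colon\widetilde X\to\widetilde A=\R^{2r}$ be its pullback to the universal cover of $A$. For every closed convex polyhedron $Q\subset\widetilde A$, bounded or not, and every $v\in Q$, the inclusion $\tilde g^{-1}(v)\hookrightarrow\tilde g^{-1}(Q)$ is a homotopy equivalence.
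\end{lemma}

\begin{proof}
Both spaces are semianalytic, hence triangulable. The map $\tilde g^{-1}(Q)\to Q$ is proper and surjective, with simply connected and locally contractible fibers. By Smale's Vietoris theorem \cite{Smale}, $\tilde g^{-1}(Q)$ is simply connected. The sheaves $R^i\tilde g_*\Z$ are constant and $Q$ is contractible. By proper base change and the Leray spectral sequence, the inclusion is an isomorphism on integral cohomology, and hence on homology. We conclude by Whitehead's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Put $m\coloneqq2r$ and identify $A$ with $\R^m/\Z^m$. For a map $f$ to $A$ and a subset $J\subset\{1,\dots,m\}$, let $f_J$ denote the composition of $f$ with the projection to $(\R/\Z)^J$. We call the elements of $(\frac13\Z/\Z)^J$ \emph{grid points}, and subdivide $A$ into the corresponding cubes of side $\frac13$. By Sard's theorem we can choose the origin so that, for every $J$, all grid points are regular values of $g_J$.

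Call a smooth map $f\colon X\times\T^k\to A$ \emph{$j$-adapted} if
\begin{enumerate}[(a)]
\item $f(x,t)$ and $g(x)$ lie in the same open cube, for all $(x,t)$;\label{adapted:a}
\item for every $J$, all grid points are regular values of $f_J$;\label{adapted:b}
\item $f$ is a submersion at every point that lies over the $j$-skeleton.\label{adapted:c}
\end{enumerate}
By \ref{adapted:a}, such a map is homotopic to $g$ through linear interpolation. The map $g\colon X\times\T^{3m+3}\to A$ is $0$-adapted.

\medskip
\textbf{Claim.} Let $1\leq j\leq m$ and $k\geq3m+3$. If there is a $(j-1)$-adapted map on $X\times\T^k$, then there is a $j$-adapted map on $X\times\T^{k+j-1}$.

\smallskip
Let $f$ be $(j-1)$-adapted, and let $Q$ be a closed cube of dimension $j$. Let $J$ be the set of coordinates that are constant on $Q$, and let $J'$ be its complement. By \ref{adapted:a} and \ref{adapted:b},
$$
W\coloneqq f^{-1}(Q)=g^{-1}(Q)\times\T^k
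$$
is a compact manifold with corners. By \ref{adapted:c} and Lemma \ref{lem:preimages}, the map $f_{J'}\colon W\to Q$ satisfies the hypotheses of Proposition \ref{prop:cube}, with $\pi_1(W)\cong\Z^k$. We now multiply everything by $\T^{j-1}$ and keep the notation. Then there is a submersion $f'\colon W\to Q$ that equals $f_{J'}$ near $\partial W$.

Let $\Delta\subset(\R/\Z)^J$ be a small ball centered at the constant coordinates of $Q$. By \ref{adapted:b}, the map $f_J$ is a submersion on $f^{-1}(Q\times\Delta)$. By \ref{adapted:c}, we can lift the coordinate vector fields of $\Delta$ to vector fields that preserve $f_{J'}$ over a neighborhood of $\partial Q\times\Delta$. Their flows give a diffeomorphism
$$
\theta\colon W\times\Delta\longrightarrow f^{-1}(Q\times\Delta)
$$
such that $f_J(\theta(w,y))=y$ for all $w$, and $f_{J'}(\theta(w,y))=f_{J'}(w)$ for $w$ near $\partial W$. Choose a smooth function $\lambda\colon\Delta\to[0,1]$ with compact support that equals $1$ near the center, and define
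$$
\hat f\bigl(\theta(w,y)\bigr)\coloneqq\Bigl(\bigl(1-\lambda(y)\bigr)f_{J'}\bigl(\theta(w,y)\bigr)+\lambda(y)f'(w),\ y\Bigr)\in Q\times\Delta .
$$
This agrees with $f$ outside a compact subset of $f^{-1}(Q^\circ\times\Delta)$, where $Q^\circ$ is the open cube. So it extends by $f$ to a smooth map $\hat f$ on the whole manifold.

On $f^{-1}(Q^\circ\times\Delta)$ we have $\hat f_J=f_J$, while both $\hat f_{J'}$ and $f_{J'}$ take values in $Q^\circ$. Thus \ref{adapted:a} is preserved. At such a point no coordinate in $J'$ takes a value in $\frac13\Z/\Z$, so \ref{adapted:b} is preserved as well. Near $W$ we have $\hat f\circ\theta=(f',\id)$, so $\hat f$ is a submersion at all points over $Q$.

If the balls $\Delta$ are small, the modifications for different $j$-cubes have disjoint supports, and these do not lie over the $(j-1)$-skeleton. Performing all of them at once, with the same factor $\T^{j-1}$, proves the claim.

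\medskip
By induction there is an $m$-adapted map on $X\times\T^k$ with
$$
k=3m+3+\tfrac12m(m-1)=2r^2+5r+3\leq2(r+1)(r+2).
$$
It is a proper submersion homotopic to $g$, hence a fiber bundle by Ehresmann's theorem. It remains one after multiplication by further circles. As $A'$ is diffeomorphic to a real torus of dimension at least $2(r+1)(r+2)$, the theorem follows.
\end{proof}

\section{The question of Koll\'ar and Pardon}\label{sec:KP}

\begin{proof}[Proof of Corollary \ref{cor:KP}]
Let $g\colon X\to A$ be the morphism \eqref{eq:def-Y} for $B=A$. The manifold $X$ is a blow-up of a fiber bundle over $A$ with simply connected fibers. So $g$ induces an isomorphism on fundamental groups, and it is the Albanese morphism.

By Lemma \ref{lem:preimages}, the universal cover $\widetilde X$ is homotopy equivalent to a fiber of $g$, which is a finite CW complex. Let $u\in H^1(X,\Z)=H^1(A,\Z)$ be primitive, and represent it by a homomorphism $A\to S^1$. Let $F\subset X$ be a regular fiber of the composition $X\to S^1$. It lifts to the infinite cyclic cover $X_u$, and its preimage in $\widetilde X$ is $\tilde g^{-1}(H)$ for an affine hyperplane $H\subset\widetilde A$. By Lemma \ref{lem:preimages}, the inclusion $\tilde g^{-1}(H)\hookrightarrow\widetilde X$ is a homotopy equivalence. Both spaces are universal covers with deck group $\ker u$, so $F\hookrightarrow X_u$ is a homotopy equivalence too.

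Farrell's theorem \cite{Farrell} says that a map from a closed manifold of dimension at least $6$ to $S^1$ is homotopic to a fiber bundle, provided that the associated infinite cyclic cover is connected and finitely dominated, and that the Whitehead group of the manifold vanishes. The last condition holds by \cite{BHS}. This proves item \ref{item:KP:1}.

Every connected finite cover of $X$ is the pullback $g_1\colon X_1\to A_1$ of $g$ along an isogeny $A_1\to A$. This is again a morphism of the form \eqref{eq:def-Y}, so the results of Section \ref{sec:main} apply to it. Give $X_1$ any differentiable structure, and suppose that $f\colon X_1\to\T^{2r}$ is a submersion. The fibers of $f$ have finitely many components, so the image of $\pi_1(X_1)\cong\Z^{2r}$ has finite index. After lifting $f$ to a finite cover of $\T^{2r}$, we may assume that $f$ is an isomorphism on fundamental groups. Tori are aspherical, so $f$ becomes homotopic to $g_1$ after a linear identification $\T^{2r}\cong A_1$. This contradicts Theorem \ref{thm:main}, and item \ref{item:KP:2} follows.

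Now let $r\geq6$ and $k\coloneqq\lfloor r/2\rfloor+2\geq5$. The bundle $TA_1$ is trivial and $T_\pi$ has real rank $8$, so $p_k(X_1)=\Theta_k$. This class is nonzero by Proposition \ref{prop:computation}, because $2k-4\leq r$. By \cite{Novikov}, it is nonzero for every differentiable structure. If there are $n$ pointwise independent one-forms, then the tangent bundle is the sum of a trivial bundle and a bundle of rank $2r+8-n$. Hence $2k\leq2r+8-n$. As $2k\geq r+3$, we get $n\leq r+5$, which is item \ref{item:KP:3}.
\end{proof}

When the fibers have complex dimension $d$ and the base has complex dimension less than $d$, the classes $p_d-e^2$ and $p_k$, $k>d$, vanish for degree reasons. Other invariants would be needed in that range. The relations that we use also fail for topological Euclidean bundles \cite{Weiss}. This leaves the following problems.

\begin{question}\label{question:open}
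Let $g\colon Y\to B$ be a homotopy fiber bundle with simply connected fibers between smooth projective varieties.
\begin{enumerate}[(i)]
\item Is $g$ homotopic to a $C^\infty$-fiber bundle if $\dim B$ is $2$ or $3$?
\item Is $g$ always homotopic to a $C^0$-fiber bundle?
\item What is the optimal bound for $\dim A'$ in Theorem \ref{thm:stable}? By Theorems \ref{thm:main} and \ref{thm:stable}, it grows at least linearly and at most quadratically in $r$.
\end{enumerate}
\end{question}

\end{document}
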